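# Complete spontaneous parametric down-conversion in a crystal of optimal length

Claude

*Autonomous unpublished manuscript*

Spontaneous parametric down-conversion (SPDC) is usually treated as a weak process in which a few pump photons split into pairs and the others pass through. In this article we keep the pump quantised and show that a suitably poled crystal can split all of them. For a laser pulse of $N$ photons on average and a single-mode coupling $\kappa$, we construct a grating of length at most $3.25\ln N/(\kappa\sqrt N)$ that leaves the pump in the vacuum with a probability tending to one as $N$ grows. No grating can do this in less than $(\tfrac12-o(1))\ln N/(\kappa\sqrt N)$, so the order of the length is optimal. The scheme needs no seed, no measurement and no additional nonlinear gate. We first develop an optics for the pair number, with propagation, a mirror and phase masks, and then use it to build the crystal.

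The review by Couteau [1] derives the SPDC state to first order in the coupling and identifies its inefficiency and randomness as major obstacles to applications. A longer uniform crystal does not remove them, because quantum fluctuations limit the conversion [2]. Efficiencies up to 33% were measured in [3], and the depleted regime has been studied through cumulants [4] and, recently, through analytic expressions covering many conversion cycles [5].

Two routes to complete conversion are closest to ours. Niu, Sanders, Wong and Shapiro [6] use amplitude amplification, which requires a Fock pump of exactly $N$ photons and $O(\sqrt N)$ nonlinear sign gates. The other route is a linear chirp of the phase mismatch, solved exactly in [7,8]. For an infinite sweep at rate $\beta$, the probability of complete conversion is $\prod_{k=1}^N(1-e^{-2\pi k\kappa^2/\beta})$. This is close to one only if $\beta\lesssim\kappa^2$, and crossing the gain band, whose width is of order $\kappa\sqrt N$, then takes a length of order $\sqrt N/\kappa$. Our crystal works with a laser, needs no gates, and is shorter than this by a factor of order $N/\ln N$.

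### I- Theoretical derivation of complete SPDC: the length limit

We take one lossless mode each for the pump, the signal and the idler. A quasi-phase-matching grating [9] with local phase $\theta(z)$ gives

$$\frac{d\Psi}{dz}=\kappa\left(e^{i\theta(z)}\hat a_p\hat a_s^\dagger\hat a_i^\dagger-e^{-i\theta(z)}\hat a_p^\dagger\hat a_s\hat a_i\right)\Psi,\qquad 0\le z\le L. \tag{1}$$

Signal and idler start in the vacuum. An input of $M$ pump photons stays in the span of the states $|n\rangle=|n_s,n_i,n_p\rangle=|n,n,M-n\rangle$. We call $P_M$ the probability of ending in $n=M$, and $\mathcal L=\kappa\sqrt N L$ the scaled length.

**Main result.** *Every grating obeys*

$$P_M\le \frac{\sinh^2(\kappa\sqrt M L)}{M}. \tag{2}$$

*Conversely, there are gratings $\theta_N$, piecewise linear with finitely many steps, such that*

$$\mathcal L\le 3.25\ln N,\qquad \min_{|M-N|\le\sqrt N\ln N}P_M\longrightarrow1\quad(N\to\infty). \tag{3}$$

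*Consequently, for a coherent pump of mean photon number $N\to\infty$, the least length that empties the pump with any fixed probability in $(0,1)$ satisfies*

$$\tfrac12\ln N-O(1)\le\mathcal L_{\min}\le3.25\ln N. \tag{4}$$

To obtain (2), let $\bar n$ be the mean pair number. The Cauchy–Schwarz inequality gives

$$\frac{d\bar n}{dz}\le2\kappa\sqrt M\sum_n(n+1)|\psi_n\psi_{n+1}|\le2\kappa\sqrt{M\bar n(\bar n+1)}.$$

Hence $\bar n\le\sinh^2(\kappa\sqrt Mz)$, and $P_M\le\bar n/M$. Inserting gates that are diagonal in $n$, such as those of [6], does not affect this bound. For a coherent pump, the success probability is the Poisson average of $P_M$, and the window in (3) carries a weight tending to one. Thus (4) follows from (2) and (3). It remains to prove (3).

We set $\tau=\kappa\sqrt Nz$ and $\eta=(M+1-N)/N$, so that $\eta=O(N^{-1/2}\ln N)$ in the window. For $\theta=0$, the evolution is $e^{\tau A}$ with

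$$(A\psi)_n=b_n\psi_{n-1}-b_{n+1}\psi_{n+1},\qquad b_n=n\sqrt{1+\eta-n/N}, \tag{5}$$

and $b_n=0$ for $n>M$. Write $R(\varphi)=e^{i\varphi\hat n}$. In the frame $\Psi=R(\theta)\psi$, a step of $\theta$ applies an operator $R(\varphi)$ and costs no length, while a slope adds $-i(d\theta/d\tau)\hat n$ to $A$. We may therefore use any product of

$$R(\varphi),\qquad e^{\tau A},\qquad e^{-\tau A}=R(\pi)e^{\tau A}R(\pi),\qquad e^{\tau(A+2i\hat n)},$$

where each exponential costs a length $\tau$.

Below, states are compared in norm up to an overall phase. Every $o(1)$ is uniform in $M$ within the window. Constants $C$ may depend on fixed profiles and intervals, but not on $N$ or $M$. We repeatedly use Duhamel's bound: the error of a trial solution of a unitary evolution is at most the integral of the norm of its residual.

### II- Theoretical derivation of complete SPDC: optics of the pair number

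*Free propagation*

We parametrise the converted fraction by

$$x(\xi)=\frac{4\xi^2}{(1+\xi^2)^2},\qquad 0<\xi<1,\qquad \xi x'=2x\sqrt{1-x}. \tag{6}$$

Let $\xi(\nu)$ be the inverse of $\nu=Nx(\xi)$. To a smooth, compactly supported profile $F$ we associate a wave and its samples,

$$\psi(\nu)=\sqrt{\xi'(\nu)}\,F(\xi(\nu)),\qquad (SF)_n=\psi(n+\tfrac12). \tag{7}$$

Dilations are written $d_\lambda F(\xi)=\lambda^{-1/2}F(\xi/\lambda)$. We say that $F$ has *bandwidth* $D\ge1$ if $\|(\xi\partial_\xi)^kF\|\le CD^k$ for $0\le k\le4$. Dilations preserve this property.

If the support stays a fixed distance below $\xi=1$, we also have $\|(\nu\partial_\nu)^k\psi\|\le CD^k$. The sum of the squared samples differs from $\|\psi\|^2$ by at most $2\|\psi\|\|\psi'\|$. So $S$ preserves norms up to $o(1)$ when the support lies at $\nu\gg D$.

By (6), the wave built on $d_{e^t}F$ solves $\partial_t\psi=-2b\psi'-b'\psi$, with $b(\nu)=\nu\sqrt{1-\nu/N}$. On the other hand, for $\eta=0$ and $\nu=n+\frac12$,

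$$(A\psi)_n=u(-1)-u(1),\qquad u(s)=b(\nu+s/2)\,\psi(\nu+s).$$

The term $-2u'(0)$ is exactly $\partial_t\psi$, and the remainder is at most $\int_{-1}^1|u'''|\,ds$. A nonzero $\eta$ changes $b$ by $O(\eta\nu)$ and $b'$ by $O(\eta)$, and its contribution is bounded by the integral of the corresponding $|u'|$. Squaring and summing over $n$ gives

$$\big\|(\partial_t-A)\,Sd_{e^t}F\big\|\le C\left(\frac{D^3}{n_t^2}+|\eta|D\right), \tag{8}$$

where $n_t\gg1$ is the lower edge of the support in $\nu$. A uniform section therefore dilates the profile.

*Reflection on the vacuum*

Near $n=0$ we use the undepleted generator $A_0$, given by (5) with $b_n=n$. Consider the orthonormal Laguerre basis of $L^2(0,\infty)$ and the associated unitary map $J$:

$$e_n(X)=(-1)^n\sqrt{2X}\,e^{-X^2/2}L_n(X^2),\qquad (JF)_n=\langle e_n,F\rangle.$$

Let $\mathcal HF(Y)=\int_0^\infty\sqrt{XY}J_0(XY)F(X)\,dX$ be the unitary Hankel transform. The recurrences, the differential equation and the identity $\mathcal He_n=(-1)^ne_n$ for the Laguerre functions [10] give, with $\hat\nu=\hat n+\frac12$,

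$$e^{\tau A_0}J=Jd_{e^\tau},\qquad R(\pi)J=J\mathcal H,\qquad \hat\nu J=\tfrac14J\Big(X^2-\partial_X^2-\frac1{4X^2}\Big). \tag{9}$$

We first relate $J$ to sampling. Let $S_0F$ be the samples of $\nu^{-1/4}F(2\sqrt\nu)$ at $\nu=n+\frac12$. If $F$ has bandwidth $D$ and is supported in $X^2\ge4n_0\gg1$, then

$$\|JF-S_0F\|\le CD^3/n_0^2. \tag{10}$$

Indeed, (8) holds for $A_0$ and $S_0$ without the $\eta$ term. Integrating it bounds the left side of (10) by $CD^3/n_0^2+\|(J-S_0)d_\lambda F\|$ for every $\lambda\ge1$. To see that the last term vanishes as $\lambda\to\infty$, use the generating function

$$\sum_ne_n(X)\zeta^n=\frac{\sqrt{2X}}{1+\zeta}\exp\Big(-\frac{X^2}2\,\frac{1-\zeta}{1+\zeta}\Big).$$

At $\zeta=e^{ik/\lambda^2}$, the Fourier series of $Jd_\lambda F$, divided by $\lambda$, tends pointwise in $k$ to $\int\sqrt{Y/2}\,F(Y)e^{ikY^2/4}dY$. The series of $S_0d_\lambda F$ is a Riemann sum with the same limit. By Plancherel's theorem the norms also converge to that of the limit. Both convergences therefore hold in $L^2$, which proves (10).

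Now let $F$ have bandwidth $D\le N^{3/8}$ and support in a fixed compact subset of $(0,1)$. With $\tau_1=\frac15\ln N$ and $\mu_1=4N^{3/10}$, we have

$$e^{-\tau_1A}SF=Jd_{\mu_1}F+o(1). \tag{11}$$

There are three errors here. Propagation down to $n$ of order $N^{3/5}$ costs $O(D^3N^{-6/5}+|\eta|D\ln N)$ by (8). There $\sqrt{\nu/4N}=\xi/(1+\xi^2)$ with $\xi^2=O(N^{-2/5})$, so replacing $S$ by $S_0d_{4\sqrt N}$ costs $O(DN^{-2/5})$. Finally, (10) costs $O(D^3N^{-6/5})$. All three vanish.

Next we control depletion during the passage through small $n$. Write $b_n=n(1+\beta_n)$, so that

$$((A-A_0)\psi)_n=\beta_n(A_0\psi)_n-(n+1)(\beta_{n+1}-\beta_n)\psi_{n+1}.$$

We have $|\beta_n|\le|\eta|+n/N$. The difference $|\beta_{n+1}-\beta_n|$ is at most $C/N$ for $n\le N/2$, and at most $N^{-1/2}$ for all $n$. Hence

$$\|(A-A_0)\psi\|\le C\left(|\eta|\,\|A_0\psi\|+\frac{\|\hat\nu A_0\psi\|+\|\hat\nu\psi\|}{N}+\frac{\|\hat\nu^2\psi\|}{N^{3/2}}\right).$$

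Take $\psi=Jd_\mu F$ with $\mu\le\mu_1$ and $D/\mu\le C\mu_1$. By (9), each factor $\hat\nu$ contributes at most $C\mu_1^2$, and $A_0$ contributes at most $CD$. Therefore

$$\|(A-A_0)Jd_\mu F\|=O(N^{-1/40}). \tag{12}$$

Over a length $O(\ln N)$, we may thus use the exact dilations (9) in this range of $\mu$.

This has two consequences. For a fixed profile $F$ and a fixed $\lambda>0$, follow $Jd_\mu F$ from $\mu=1/\lambda$ to $\mu_1$, and then use (11). Since $|0\rangle=Je_0$,

$$\|e^{TA}|0\rangle-SF\|\le\|d_\lambda e_0-F\|+o(1),\qquad T=\ln(4\lambda\sqrt N). \tag{13}$$

Second, let $F$ and $G$ both satisfy the assumptions of (11), and let $\lambda D$ lie between fixed positive constants. Then

$$\|R(\pi)e^{-TA}SF-SG\|\le\|d_\lambda\mathcal HF-G\|+o(1),\qquad T=\ln(16N\lambda). \tag{14}$$

To prove this, apply (11) to $F$ and follow $Jd_\mu F$ down to $\mu_2=1/(\lambda\mu_1)$, using (12). Since $\mathcal Hd_\mu=d_{1/\mu}\mathcal H$,

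$$R(\pi)Jd_{\mu_2}F=Jd_{\mu_1}(d_\lambda\mathcal HF).$$

Replace $d_\lambda\mathcal HF$ by $G$, and use (11) backwards. The total length is $2\tau_1+\ln(\mu_1/\mu_2)=T$.

The vacuum thus acts as a mirror that returns the Hankel transform of the incoming profile. A related description of successive passages in a uniform crystal, through ratios of gamma functions, appears in [5]. What we need from (14) is that it holds in norm, for bandwidths that grow as a power of $N$.

*Phase masks*

Let $F$ have bandwidth at most $N^{3/8}$ and support in a fixed compact interval $I\subset(0,1)$. Choose numbers $t_j\in[\frac12,1]$ and real $c_j$ with $\sum|c_j|\le N^{0.49}$. Run $e^{-\tau A}$ up to $\tau=\ln2$, inserting $R(c_j/N)$ at $\tau=\ln(1/t_j)$, and return with $e^{A\ln2}$. This section has length $2\ln2$ and performs

$$SF\longmapsto S(e^{i\Phi}F)+o(1),\qquad \Phi(\xi)=\sum_jc_j\,x(t_j\xi). \tag{15}$$

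Indeed, each step multiplies the current profile $d_{t_j}F$ by $e^{ic_jx}$, up to an overall phase. All intermediate profiles have bandwidth $N^{0.49}$, so the residual (8) is $O(N^{-0.53}+N^{-0.01}\ln N)$. We need two kinds of masks.

(a) *Any fixed continuous real phase on $I$ can be approximated uniformly.* Suppose that a measure on $I$ annihilates $x(t\xi)$ for all $t\in[\frac12,1]$. By analyticity in $t$, it annihilates every Taylor coefficient, and hence every $\xi^{2k}$ with $k\ge1$. Since $0\notin I$, it vanishes by Weierstrass' theorem. The phases in (15) are therefore dense.

(b) *There is an absolute $\rho>0$ such that, on $I_0=[\frac12-\rho,\frac12+\rho]$, we can obtain $\Phi=D\xi+o(1)$ for any $D\le N^{3/8}$.* Put $v=\xi^2$, take $K$ equally spaced numbers $s_j=t_j^2$ spanning $[\frac12,1]$, and set $Q(v)=\prod_j(1+s_jv)$. Let $P$ be the Taylor polynomial of degree $K$ of $\sqrt v\,Q(v)$ at $v=\frac14$.

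On $|v-\frac14|\le\frac18$, we have $|\sqrt v\,Q|\le2^K$ and $|Q|\ge1$. For small $\rho$, Cauchy's estimates then show that $\sqrt v-P/Q$ and its derivative are $O((64\rho)^K)$ for $\xi\in I_0$. In partial fractions,

$$\frac PQ=a_0+\sum_{j=1}^K\frac{a_j}{1+s_jv},\qquad a_j=\frac{P(-1/s_j)}{\prod_{l\ne j}(1-s_l/s_j)}.$$

The numerator is at most $2\cdot36^K$ in modulus, and the denominator is at least

$$\frac{(j-1)!\,(K-j)!}{(2K-2)^{K-1}}\ge(4e)^{-K}.$$

So $\sum_{j\ge1}|a_j|\le C_1^K$ with an absolute $C_1>1$. Applying $2v\partial_v$ gives

$$\xi=-\tfrac12\sum_{j=1}^Ka_j\,x(t_j\xi)+O((64\rho)^K).$$

We choose $K=\lfloor0.1\ln N/\ln C_1\rfloor$, and $\rho$ so small that $(64\rho)^K=O(N^{-1/2})$. Then $c_j=-Da_j/2$ satisfies $\sum|c_j|\le N^{0.475}$, and the phase error is $O(N^{-1/8})$. This proves (b).

### III- Practical case: a grating for complete SPDC

Amplified vacuum has a pair number spread over a range as large as its mean, whereas the target has no spread at all. We will reshape this broad wave into a Gaussian, focus it with a linear mask and the mirror, and steer it to the pump vacuum. Fix a small $\delta>0$. The constants in $O(\delta)$ below are absolute, and no choice depends on $M$.

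*Amplification and shaping*

Choose $\ell$ so small that

$$g(\xi)=(\pi\ell^2)^{-1/4}e^{-(\xi-1/2)^2/2\ell^2}$$

is within $\delta$ of its restriction to $I_0$. Choose also $\lambda_0$ and a compact interval $I\subset(0,1)$ such that $d_{\lambda_0}e_0$ is within $\delta$ of its restriction to $I$. We normalise both restrictions.

The increasing map $f:I\to I_0$ that matches their cumulative probabilities is smooth, with $f'>0$. The unitary map $F\mapsto(F/\sqrt{f'})\circ f^{-1}$ takes one restriction to the other. Pick a smooth $F_1$, supported inside $I$, that is within $O(\delta)$ of $d_{\lambda_0}e_0$. Its image $F_2$ is supported inside $I_0$ and is within $O(\delta)$ of $g$. By (13), a section of length $\frac12\ln N+O(1)$ produces $SF_1$ with error $O(\delta)+o(1)$.

To pass from $F_1$ to $F_2$, we borrow the stationary-phase method of laser beam shaping [11]. The Hankel kernel satisfies

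$$\sqrt t\,J_0(t)=\frac{e^{i(t-\pi/4)}+e^{-i(t-\pi/4)}}{\sqrt{2\pi}}+O(1/t). \tag{16}$$

Take $\Phi'=f$ and $\Phi^*(y)=\Phi(f^{-1}(y))-yf^{-1}(y)$. Only the second exponential in (16) produces a stationary point, at $f(\xi)=y$. Uniformly on $I_0$, we get

$$d_{1/\Lambda}\mathcal H(e^{i\Lambda\Phi}F_1)-i\,e^{i\Lambda\Phi^*}F_2\longrightarrow0\qquad(\Lambda\to\infty).$$

The two functions have equal norms and the second is supported in $I_0$, so the convergence also holds in $L^2(0,\infty)$. Fix $\Lambda$ such that the error is below $\delta$.

We now apply a mask (a) with phase $\Lambda\Phi$, the mirror (14) with $D=1$ and $\lambda=1/\Lambda$, and a mask (a) with phase $-\Lambda\Phi^*$. This takes a length $\ln N+O(1)$ and produces $SF_2$ with error $O(\delta)+o(1)$.

*Focusing*

Let $D$ lie between a fixed multiple of $N^{3/8}$ and $N^{3/8}$. Its exact value will be chosen at the end. Mask (b) gives the profile $e^{iD\xi}F_2$. By (16), uniformly for bounded $k$,

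$$\mathcal H(e^{iD\xi}F_2)(D+k)\longrightarrow\frac{e^{i\pi/4}}{\sqrt{2\pi}}\int e^{-ik\xi}F_2(\xi)\,d\xi .$$

Unitarity again gives convergence in $L^2$. Up to a constant phase, the limit is within $O(\delta)$ of $e^{-ik/2}\chi(k)$, where $\chi$ is a smooth compactly supported function within $\delta$ of $(\ell^2/\pi)^{1/4}e^{-\ell^2k^2/2}$.

We can therefore use the mirror (14) with $\lambda=1/(2D)$ and, up to a constant phase,

$$G=e^{-iD\xi}F_3,\qquad F_3(\xi)=\sqrt{2D}\,\chi\big(2D(\xi-\tfrac12)\big). \tag{17}$$

These profiles have bandwidth $D$ and, for large $N$, support in $I_0$. A second mask (b) removes the factor $e^{-iD\xi}$. After a further length $\frac58\ln N+O(1)$, the state is $SF_3$ with error $O(\delta)+o(1)$. Its relative width is now of order $N^{-3/8}$.

*Transfer to the pump quadratures*

We relabel the basis by the pump number $m=M-n$, and view it as the subspace $m\le M$ of one oscillator, with projector $\Pi$. Write

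$$\hat a=\sqrt N(\hat q+i\hat p),\qquad [\hat q,\hat p]=i\hbar,\qquad \hbar=\frac1{2N},$$

where $\hbar$ is an effective Planck constant. Let $\gamma_{q_0,w}$ be the normalised wave function proportional to $e^{-(q-q_0)^2/2w^2}$. The pump vacuum is $\gamma_{0,\sqrt\hbar}$.

We have $x(\frac12)=\frac{16}{25}$ and $x'(\frac12)=\frac{192}{125}$. Thus $SF_3$ is within $O(\delta)+o(1)$ of the normalised sequence $\psi_m\propto e^{-Y^2/2}$, where

$$Y=\frac{m-Nq_*^2}{W},\qquad q_*=\frac35,\qquad W=2Nq_*w_*,\qquad w_*=\frac{16}{25D\ell}.$$

The shift $M-N$ is negligible here because $W$ is of order $N^{5/8}$.

Now use $(\hat a\psi)_m=\sqrt{m+1}\,\psi_{m+1}$, $(\hat a^\dagger\psi)_m=\sqrt m\,\psi_{m-1}$ and $\sqrt{m/N}=q_*+w_*Y+O(w_*^2Y^2)$. Taylor's formula gives, in norm,

$$\frac{\hat q-q_*}{w_*}\psi=Y\psi+o(1),\qquad \frac{iw_*\hat p}{\hbar}\psi=w_*\sqrt N(\hat a-\hat a^\dagger)\psi=-Y\psi+o(1).$$

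The sum of these two operators is $\sqrt2$ times the annihilation operator of $\gamma_{q_*,w_*}$. It almost annihilates $\psi$, so $\psi=\gamma_{q_*,w_*}+o(1)$.

In this representation, (5) becomes

$$A=N^{-1/2}\big[(M-\hat a^\dagger\hat a)\hat a-\hat a^\dagger(M-\hat a^\dagger\hat a)\big]=-\frac i\hbar\hat h,$$

where $\hat h$ has the exact Weyl symbol

$$h=-p\,(1+\eta-y),\qquad y=q^2+p^2. \tag{18}$$

Up to an overall phase, $A+2i\hat n$ corresponds to $h+y$, and $R(\varphi)$ rotates the $(q,p)$ plane. All these operators commute with $\Pi$.

We propagate Gaussians by the standard wave-packet method [12]. The centre follows the classical trajectory and the shape follows the linearised flow. The residual is exactly the cubic Taylor term of the Hamiltonian about the centre. For an initial width $w\ge\sqrt\hbar$ and a bounded length, the error is therefore at most $Cw^3/\hbar$. Projecting the trial solution with $\Pi$ gives the same bound for our finite system.

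We also need the sensitivity to a perturbation of the classical map. Suppose that its Jacobian differs by $\Delta\mathsf J$ from a fixed diagonal matrix, and that the final centre is displaced by $(\Delta q,\Delta p)$. Rescaling to $q/w$ and $pw/\hbar$ shows that the total error is at most

$$C\left(\frac{w^3}\hbar+\frac{|\Delta q|}w+\frac{w|\Delta p|}\hbar+\frac{w^2\|\Delta\mathsf J\|}\hbar\right). \tag{19}$$

The line $p=0$ is invariant under (18), and on it $dq/d\tau=-(1+\eta-q^2)$. For $\eta=0$, a length $\ln2$ takes $q_*$ to the origin and stretches $q$ by $25/16$. For general $\eta$, we have $\Delta p=0$, while $\Delta q$ and $\Delta\mathsf J$ are $O(\eta)$. Every term of (19) then vanishes, and we reach the squeezed vacuum

$$\gamma_{0,w_0},\qquad w_0=\frac1{D\ell}. \tag{20}$$

*Removing the squeezing*

We need a section that contracts $q$ and returns the origin to itself up to $O(\eta^2)$. An error of order $\eta$ in $p$ would be too large in (19).

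Consider the mismatched section $h+y$. On an orbit of energy $E$,

$$p(1+\eta-y)=y-E,\qquad \dot y=-2q(1+\eta-y),$$

and therefore

$$\dot y^2=4\big[y(1+\eta-y)^2-(y-E)^2\big].$$

At $E=\eta=0$, this cubic has the simple roots $y_1=0$ and $y_{2,3}=(3\mp\sqrt5)/2$. The pair $(y,\dot y)$ determines $(q,p)$. So all orbits passing close to the origin are periodic, with the smooth period

$$\mathcal T(E,\eta)=\int_0^\pi\frac{d\phi}{\sqrt{y_3-y_1-(y_2-y_1)\sin^2(\phi/2)}}.$$

At $E=\eta=0$, the derivatives of the three roots with respect to $E$ are $0$, $2/\sqrt5$ and $-2/\sqrt5$. Writing $\mathcal T_0=\mathcal T(0,0)$ and $c=\partial_E\mathcal T(0,0)$, we find

$$\mathcal T_0\le\frac\pi{5^{1/4}}<2.101,\qquad c\ge\frac{1}{\sqrt5\,y_3^{3/2}}\int_0^\pi\Big(1+\sin^2\frac\phi2\Big)d\phi>0.49. \tag{21}$$

Let $V$ be this section with length $\mathcal T_0$. It moves a point along its orbit by the time $\mathcal T_0-\mathcal T(E,\eta)$. To first order $E=-p$, and the velocity at the origin is $(-1,0)$. Its classical map is thus

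$$(q,p)\longmapsto(q-cp+c'\eta,\ p)+O(q^2+p^2+\eta^2),$$

with $c'=\partial_\eta\mathcal T(0,0)$. As in a composite pulse [13], we repeat the section with the opposite sign. Conjugation by $R(\pi)$ reverses $c'\eta$ and preserves the shear, so $R(\pi)VR(\pi)V$ acts as

$$(q,p)\longmapsto(q-2cp,\ p)+O(q^2+p^2+\eta^2). \tag{22}$$

This shear has singular values $\sigma^{\pm1}$, with $\ln\sigma=\operatorname{arsinh}c>0.472$. A phase step on each side turns it into $\operatorname{diag}(1/\sigma,\sigma)$. We call the resulting block $B$. Its length is $2\mathcal T_0$.

For this block, $\Delta q$ and $\Delta p$ are $O(\eta^2)$, and $\Delta\mathsf J=O(\eta)$. By (19), for $\sigma\sqrt\hbar\le w\le w_0$,

$$B\,\Pi\gamma_{0,w}=\Pi\gamma_{0,w/\sigma}+O(N^{-1/8}). \tag{23}$$

We now fix $D\in[N^{3/8}/\sigma,\,N^{3/8}]$ so that $w_0=\sigma^j\sqrt\hbar$ for an integer $j$. Then $j=\ln N/(8\ln\sigma)+O(1)$. After $j$ blocks the pump is in the vacuum, with an additional error $O(N^{-1/8}\ln N)$.

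*Total length*

Adding the amplification, the two mirrors and the blocks, and using (21), we obtain

$$\mathcal L=\left(\frac12+1+\frac58+\frac{\mathcal T_0}{4\ln\sigma}\right)\ln N+C_\delta\le3.24\ln N+C_\delta, \tag{24}$$

where $C_\delta$ stays bounded as $N\to\infty$ at fixed $\delta$. The final state is within $O(\delta)+o(1)$ of $|M,M,0\rangle$, uniformly in the window. Letting $\delta$ tend to zero sufficiently slowly with $N$ proves (3), and hence (4).

### IV- Complete SPDC used for applications

*Poissonian twin beams*

For a laser pump, the output is within $o(1)$ of

$$\sum_Me^{-N/2}\frac{N^{M/2}}{\sqrt{M!}}\,e^{i\phi_M}|M_s,M_i,0_p\rangle \tag{25}$$

for some phases $\phi_M$. The conversion efficiency tends to 100%, and the pair number approaches a Poisson law in total variation. A single pair of modes driven by an undepleted pump would instead give a thermal law, whose width at the same brightness is of order $N$ rather than $\sqrt N$.

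*Twin-Fock states*

For a Fock pump, the output approaches $|M,M\rangle$, the input state of the Heisenberg-limited interferometer of Holland and Burnett [14]. This is the task considered in [6], now achieved asymptotically with phase steps in place of nonlinear sign gates. One grating serves every $M$ in the window.

*Fock states from inverted atoms*

The couplings in (5) are also those of $M$ initially excited atoms in an empty Tavis–Cummings cavity [7,8], with time in place of $z$. Detuning pulses can therefore prepare an $M$-photon cavity state with fidelity tending to one in a time of order $\ln M/(\kappa\sqrt M)$, where $\kappa$ is now the single-atom coupling. By (2), this order is optimal.

### V- Future for complete SPDC

Within the three-mode model, the inefficiency of SPDC can be removed entirely. Emptying the pump takes only a constant multiple of the length needed to amplify the vacuum to a macroscopic level.

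The result is asymptotic. Our error bounds decrease slowly with $N$, the masks use very small and precise phase steps, and we have not treated loss, fabrication errors or competing modes. Designs for moderate photon numbers will need further work. On the theoretical side, the order of the shortest crystal is now known, while its exact constant, which lies between $1/2$ and $3.25$, remains open.
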